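# Prescribing the ends of a complex cobordism of CR 3-manifolds

Claude

*Autonomous unpublished manuscript*

A complex cobordism between strictly pseudoconvex CR 3-manifolds can have an embeddable pseudoconvex end and a non-embeddable pseudoconcave end. This is the main theorem of De Oliveira [De01]. We ask how much freedom lies behind his examples. Can the CR structures of both ends be chosen in advance? Can the 4-manifold between them be chosen too? Does the pseudoconcave end inherit anything from an embeddable pseudoconvex end?

We show that all these data can be prescribed, except for the CR structure inside one arbitrarily small ball in the pseudoconcave end. We then show that this exception is necessary. An embeddable pseudoconvex end forces the other end to be locally embeddable somewhere, and a generic CR structure is nowhere locally embeddable.

Throughout, a CR manifold is smooth, closed, oriented, three-dimensional and strictly pseudoconvex. It may be disconnected.

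**Definition** A CR manifold is *embeddable* if smooth CR functions embed it in some $\mathbb C^d$. It is *locally embeddable at* $p$ if two smooth CR functions embed a neighborhood of $p$ in $\mathbb C^2$.

**Definition** A *complex cobordism from $M_1$ to $M_0$* is a compact connected 4-manifold with an almost complex structure, smooth and integrable up to the boundary, whose boundary consists of a strictly pseudoconcave end $M_1\neq\emptyset$ and a strictly pseudoconvex end $M_0\ne\emptyset$, with their CR structures. If integrability is required only near the boundary, we call it an *almost complex cobordism*.

Epstein and Henkin [EpHe01] proved that embeddability passes from $M_0$ to $M_1$ when both are level sets of a strictly plurisubharmonic function on the cobordism. De Oliveira's counterexamples to the general statement are neighborhoods of chains of positive curves. He closed by asking for one whose ends are spheres.

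The closest later work is by Kasuya and Zuddas [KaZu20]. They attach holomorphic handles to pseudoconcave boundaries and prove that any two connected contact 3-manifolds are joined by a complex cobordism, which can be taken Kähler. Applied to a spherical shell, their handles give De Oliveira's spheres, with an overtwisted end and a cobordism that is not a product. Their theorem prescribes the contact structures of the ends, but not the CR structures or the cobordism. Gompf [Go13] and Kasuya–Zuddas [KaZu17] constructed pseudoconcave structures on particular 4-manifolds.

Theorem 1 below makes every almost complex cobordism integrable. It keeps the CR structure of $M_0$, the contact structure of $M_1$, and the CR structure of $M_1$ outside a given ball. The resulting pseudoconcave end is non-embeddable. Theorem 2 is the obstruction mentioned above. It shows that the ball cannot be omitted, even for real analytic non-embeddable $M_1$.

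## SECTION 1

We use four known results.

**(F1)** [KaZu20, §3] A 2-handle can be attached holomorphically along any transverse knot in a strictly pseudoconcave boundary so that, after removal of a thin collar, the boundary is again strictly pseudoconcave.

**(F2)** [CiEl12, Ch. 8] Take an embedded arc with ends on a strictly pseudoconcave boundary. After a small isotopy, a thin neighborhood of it can be removed so that the boundary remains strictly pseudoconcave. The boundary is unchanged away from the ends of the arc, and its contact structure undergoes a connected sum.

**(F3)** [CiEl12, Thm. 13.1] Let $(C,J)$ be a compact complex surface built by attaching handles of index at most 2 to a connected, strictly pseudoconcave, overtwisted boundary $\partial_-C$. Then $C$ has a Weinstein structure which is induced by $J$ near $\partial_-C$, and whose compatible almost complex structures are homotopic to $J$ rel $\partial_-C$. The handles can be attached away from an overtwisted disc, so that $\partial_+C$ is overtwisted.

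**(F4)** [CiEl12, Thm. 13.4] Suppose a Weinstein structure on $C$ is related to $J$ as in (F3), with no condition on $\partial_+C$. Then an isotopy of $C$ into itself, fixed near $\partial_-C$, carries $\partial_+C$ to a strictly pseudoconvex hypersurface with the contact structure given by the Weinstein structure.

The first lemma is a relative form of the theorem of Gromov, Landweber and Adachi on complex structures on open manifolds [Gr86], [La74], [Ad79]. We include a proof.

**Lemma 1** Let $(W,J_0)$ be a compact connected almost complex 4-manifold with $\partial W=\partial'W\sqcup N$ and $N\ne\emptyset$. If $J_0$ is integrable near $\partial'W$, then it is homotopic to an integrable structure relative to a neighborhood of $\partial'W$.

**Proof** The manifold is built from a collar of $\partial'W$ with handles $D^k\times D^{4-k}$, $k\le3$. It suffices to treat one handle with $k\geq1$, keeping $J_0$ fixed near the attaching region. Let $Y$ be the open set where $J_0$ is already integrable, and let $\tau$ be a complex frame of $(TW,J_0)$ on the handle.

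The surface $\Sigma=S^{k-1}\times D^{3-k}$ has trivial complexified tangent bundle. Fix a frame $\tau'$ of it. Gromov's h-principle [Gr86] gives totally real immersions $\alpha:\Sigma\to Y$ and $\beta:\Sigma\to\mathbb C^2$ such that $(\alpha,d\alpha(\tau'))$ is homotopic to the attaching sphere framed by $\tau$, and $(\beta,d\beta(\tau'))$ is homotopic to a constant. We take them real analytic. They then extend to local biholomorphisms on a thin complexification $\Sigma_{\mathbb C}$.

Cover the handle by an outer shell $A'$ and an inner ball $A''$, overlapping in a shell $A$. By a formal immersion we mean a fiberwise isomorphism of real tangent bundles. Let $f:A\to\Sigma_{\mathbb C}$ be the complex linear one that covers the projection to $S^{k-1}$ and takes $\tau$ to $\tau'$. By the choice of $\alpha$ and $\beta$, the maps $\alpha\circ f$ and $\beta\circ f$ extend to complex linear formal immersions $f':A'\to Y$ and $f'':A''\to\mathbb C^2$, with $f'$ the inclusion near the attaching region.

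Since $k<4$, the relative Smale–Hirsch theorem deforms first $f$, and then $f'$ and $f''$, to immersions. The relations $f'=\alpha\circ f$ and $f''=\beta\circ f$ on $A$, and the condition near the attaching region, can be kept throughout. Pulling back the complex structures along this deformation gives the required homotopy. ∎

The next lemma makes an arbitrary boundary pseudoconcave. Logarithmic poles along curves appear in [De01, Lemma 1], and twisted holomorphic discs in [KaZu20]. Here we use a very dense family of such curves, each with a very small weight.

**Lemma 2** Let $Z$ be a closed domain in a complex surface, with compact connected smooth boundary $N$. One can attach to $Z$ along $N$ a compact connected complex surface whose remaining boundary is nonempty and strictly pseudoconcave.

**Proof** We may replace $N$ by a nearby real analytic hypersurface $\{\rho=0\}$, with $Z\subset\{\rho\le0\}$, whose field $\xi$ of complex tangents is bracket generating. Indeed, failure of this condition forces the coefficients of $z\bar z$, $z^2\bar z$ and $z^2\bar z^2$ in a normal form to vanish. This has real codimension four, so a generic $N$ avoids it.

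*Transverse knots.* By Chow's theorem in Sussmann's form [Su76], each $p\in N$ lies on a loop made of finitely many arcs of flows of sections of $\xi$, with positive flow times, at which the endpoint is a submersive function of the times. Add to each section a small positive multiple of a fixed field transverse to $\xi$. By the implicit function theorem the loop can be closed again, and it is now positively transverse. Rounding corners, general position and approximation give a real analytic transverse knot through $p$.

Complexifying finitely many such knots gives holomorphic charts $(z_j,w_j)$ onto products of an annulus with $\{|w_j|<2\}$, in which $\partial\rho/\partial|z_j|>0$. For small $\varepsilon$, the sets $\{|w_j|<1\}$ cover $L=\{0\le\rho\le2\varepsilon\}$, and each curve $\{w_j=s\}$ crosses $L$ completely, transversally to the levels of $\rho$.

*A function with many poles.* The forms $\partial\rho$ and $dw_j$ are independent. So for $\lambda$ large, and then $K$ large, the affine function $\psi$ of $e^{-\lambda\rho}$ with $\psi|_N=1$ and $\psi|_{\rho=\varepsilon}=-2$ satisfies
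$$dd^c\psi+K\,dd^c|w_j|^2>0\quad\text{on }L\cap\{|w_j|\le1\}.$$
Fix a smooth subharmonic function $g\ge0$ on $\mathbb C^*$ that vanishes for $|w|\ge1$ and equals $|w|^2-c_1\log|w|^2+c_2$ for $|w|\le\frac12$, with $c_1>0$. A convex decreasing function of $\log|w|^2$ will do.

For small $\delta$, take a square grid of side $\delta/4$. Let $\Lambda_j$ contain one point from each square that meets the closed unit disc. Put
$$\varphi=\psi+K\delta^2\sum_j\sum_{s\in\Lambda_j}g\Big(\frac{w_j-s}{\delta}\Big).$$
This function is strictly plurisubharmonic on $L$ away from the annuli $\{w_j=s\}$, where it equals $+\infty$. On $N$ it is at least 1. At each point the number of nonzero terms is bounded independently of $\delta$.

We choose the points $s$ one at a time so that the circles $\{w_j=s,\ \rho=\varepsilon\}$ are at mutual distance at least $\delta^5$. This is possible because there are $O(\delta^{-2})$ circles of bounded length, and each excludes a set of area $O(\delta^5)$ from a square of area $\delta^2/16$. By transversality, each circle is then at distance at least a constant times $\delta^5$ from all the other annuli.

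Thus the solid tori $\{|w_j-s|\le\delta^7,\ \rho=\varepsilon\}$ are disjoint. On the rest of $\{\rho=\varepsilon\}$ we have $\varphi=-2+o(1)$ as $\delta\to0$, since each term is $O(\delta^2\log\delta)$ there.

*Capping the annuli.* Fix one circle $\gamma$ and write $w=w_j-s$. Let $\zeta$ be the Riemann map from the exterior of $\gamma$ in the $z_j$-sphere onto the unit disc, with $\zeta(\infty)=0$. These maps are uniformly bi-Lipschitz near $\gamma$, because the circles lie in a compact family of smooth curves.

Put $r_1=1-\delta^6$ and $r_2=1-2\delta^6$. Let $Q$ be the part of the tube $\{|w|\le\delta^7\}$ between the level $\rho=\varepsilon$ and $|\zeta|=r_2$. For small $\delta$ it contains the whole product $\{r_2\le|\zeta|\le r_1,\ |w|\le\delta^7\}$, and it lies within $O(\delta^6)$ of $\gamma$. Therefore
$$\varphi=-b\log|w|^2-2+o(1)\quad\text{on }Q,\qquad b=Kc_1\delta^2 .$$

Define
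$$\varphi'=-b\log|\zeta^mw|^2+|\zeta|^2-b'.$$
Choose a large integer $m$ and a constant $b'$ so that $\varphi'+b\log|w|^2$ decreases in $|\zeta|\in[r_2,r_1]$, equals $-1$ at $r_2$, and is less than $-3$ at $r_1$. Glue to $Q$ the bidisc $\{|\zeta|\le r_2,\ |w'|\le r_2^m\delta^7\}$ by $w'=\zeta^mw$. Attach these handles, one for each circle, to $\{\rho\le\varepsilon\}$ along the disjoint solid tori.

Let $\Phi$ be $\varphi$ up to $|\zeta|=r_1$, a regularized maximum of $\varphi$ and $\varphi'$ for $r_2\le|\zeta|\le r_1$, and $\varphi'$ on the bidisc. It is smooth away from its poles. Since $b\log\delta\to0$, we have $\Phi<-\frac12$ on the whole outer boundary of the glued space.

The Levi form of $\Phi$ is positive on the complex tangents of its regular levels. This is clear where $\varphi$ contributes. Elsewhere it follows from $dd^c\varphi'=dd^c|\zeta|^2$ and $\partial\varphi'/\partial w'\ne0$. For a regular value $c$ near 0, the component of $\{\rho\le0\}\cup\{\Phi\ge c\}$ containing $Z$ is the required enlargement. ∎

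Lemma 2 gives no control of the topology. We recover it by cutting away a Stein cobordism, in the spirit of [Go13]. The passage through an overtwisted structure follows an idea of [EtHo02].

**Proposition 1** Let $(W,J_0)$ be a compact connected almost complex 4-manifold, with $J_0$ integrable near $\partial W$, and let $D$ be a ball in its interior. On $W\setminus\operatorname{Int}D$, the structure $J_0$ is homotopic, relative to a neighborhood of $\partial W$, to a complex structure for which $\partial D$ is strictly pseudoconcave and tight.

**Proof** We may assume that $J_0$ is standard near $D$ and that $D$ is round. Contact $(+1)$-surgery on the once stabilized Legendrian unknot turns the standard sphere into an overtwisted sphere $(S^3,\xi_{ot})$, and a Legendrian surgery undoes it [DGS04]. Let $V$ be the resulting Weinstein cobordism from $(S^3,\xi_{ot})$ to the standard sphere.

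Replace $D$ by $V$, and attach a collar $V_0$ below $V$. Extend $J_0$ compatibly over $V\cup V_0$. By complexifying a real analytic CR structure, we make it integrable near the bottom of $V_0$, which is then strictly pseudoconcave and overtwisted.

Remove a small ball $D'$ from $V_0$. Lemma 1, with $N=\partial D'$, gives an integrable structure $J$. Lemma 2 attaches along $\partial D'$ a connected surface $E$ with strictly pseudoconcave remaining boundary $N'$.

Build $E$ from $\partial D'$ with handles of index 1, 2 and 3. The cocores of the 3-handles are arcs ending on $N'$, and we remove them by (F2). For each 1-handle, choose a knot in the new $N'$ that runs once over that handle and over no other. Make these knots transverse and attach 2-handles along them by (F1). This cancels the 1-handles, so that $E$ now has only 2-handles.

Thus $(V_0\setminus\operatorname{Int}D')\cup E$ is built from its bottom $S^3\sqcup N'$ with 2-handles and one 1-handle joining the two components. Remove the core of that 1-handle by (F2). What remains is a cobordism $C$ with only 2-handles and with connected overtwisted bottom. Its top is the bottom of $V$.

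Give $C$ the Weinstein structure from (F3). The contact structure on its top is overtwisted and homotopic to $\xi_{ot}$ as a plane field. By [El89] it is isotopic to $\xi_{ot}$. So the Weinstein structures of $C$ and $V$ glue to one on $C\cup V$, whose top is the standard sphere.

Relative to its bottom, $C\cup V$ has only 2-handles. The difference between $J$ and a compatible almost complex structure is therefore measured by a class in $H^2(C\cup V,\partial_-C;\mathbb Z)$. This class vanishes on $(C,\partial_-C)$ and on $V$. These pieces meet in a 3-sphere, so the class is zero by Mayer–Vietoris.

Now (F4) moves $\partial D$ inside $C\cup V$ to a strictly pseudoconvex tight sphere. Discard everything below that sphere, and pull back $J$ by the isotopy. ∎

**Theorem 1** Let $(W,J_0)$ be an almost complex cobordism from $M_1$ to $M_0$, and let $B\subset M_1$ be any nonempty open set. Then $J_0$ is homotopic, relative to a neighborhood of $M_0\cup(M_1\setminus B)$, to a complex structure $J$ with the following properties.

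i) $(W,J)$ is a complex cobordism from $M_1'$ to $M_0$, where $M_1'$ has the contact structure of $M_1$, and has the CR structure of $M_1$ outside $B$.

ii) Every holomorphic function on the interior of $W$ is constant, and $M_1'$ is not embeddable.

**Proof** By [KaZu17] there is a complex surface $P$ with strictly pseudoconcave boundary that is diffeomorphic to the closed 4-ball. Embed it in the interior of $W$, preserving orientation. Since $P$ is contractible, we may assume after a homotopy that $J_0$ is its complex structure near $P$.

Apply Proposition 1 to $W\setminus\operatorname{Int}P$ and put $P$ back. We obtain a complex structure on $W\setminus\operatorname{Int}D$ that equals $J_0$ near $\partial W\cup P$. The extra boundary component $\partial D$ is a strictly pseudoconcave tight sphere.

Choose a closed Darboux ball $B'\subset B$. Near its center, push $M_1$ slightly into $W$, so that there it is a hypersurface in an open complex surface. Join this point to $\partial D$ by an arc missing $P$, and remove a neighborhood of the arc by (F2).

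The remaining manifold is the image of an embedding $W\to W$ that is isotopic to the identity relative to a neighborhood of $M_0\cup(M_1\setminus B)$. Pulling back gives $J$ and the asserted homotopy. The new contact structure on $B'$ is the connected sum of a Darboux ball with the standard sphere, so it is tight. By [El92] it is isotopic to the old one relative to $\partial B'$. Composing with this isotopy proves i).

A holomorphic function on the interior is constant on the pseudoconcave set $P$ by the maximum principle, and hence is constant everywhere. If $M_1'$ were embeddable, we could glue in its Stein filling [HaLa75], as in [De01]. The result would be a strictly pseudoconvex space with nonempty boundary. By Grauert's theorem it would carry nonconstant holomorphic functions, which is a contradiction. ∎

**Corollary 1** Let $M_0$ be a connected embeddable CR manifold and $M_1$ any connected CR manifold. After a change of its CR structure in an arbitrarily small ball, keeping its contact structure, $M_1$ becomes the non-embeddable pseudoconcave end of a complex cobordism to $M_0$. If $M_0$ and $M_1$ have the same underlying contact manifold $M$, the cobordism can be taken to be $M\times[0,1]$.

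**Proof** The manifold $M_0$ has a complex collar on its pseudoconvex side, given by its filling. The manifold $M_1$ has one on its pseudoconcave side, by Catlin and Cho [CaCh06]. The compatible complex structures on a contact plane field form a contractible space. So these collars can be joined across the cobordism of [KaZu20], or across $M\times[0,1]$, to form an almost complex cobordism. Apply Theorem 1. ∎

In particular, De Oliveira's question has an answer on $S^3\times[0,1]$. One end is the round sphere. The other is non-embeddable, has the standard contact structure, and is round outside a small ball.

## SECTION 2

The natural strengthening of Corollary 1 would say that every non-embeddable CR manifold, with no change at all, is complex cobordant to an embeddable one. We now disprove this.

**Theorem 2** Let $X$ be a complex cobordism from $M_1$ to $M_0$. If $M_0$ is embeddable, then $M_1$ is locally embeddable at some point.

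The proof continues the embedding of $M_0$ along holomorphic curves until they touch $M_1$. The control of their area by a pluriclosed metric, away from a polar set, is an idea of Ivashkovich [Iv04]. We use the standard local theory of pseudoholomorphic curves from [McSa12].

**Proof** Suppose that $M_1$ is nowhere locally embeddable. Extend the structure $J$ of $X$ to a smooth almost complex structure on a slightly larger manifold $\widetilde X$.

By [HaLa75] and Lewy extension, $M_0$ bounds a normal Stein space $S\subset\mathbb C^d$, and it has biholomorphic collars in $S$ and in $X$. After removing a thinner collar from both, we have a continuous plurisubharmonic function $\rho:S\to[0,1]$ with $\partial S=\{\rho=1\}$. It is smooth on the collar $U=\{\rho>0\}$, and there is a biholomorphism $G$ of $U$ onto a collar of $M_0$ in $X$. Transported by $G$ and extended by zero, $\rho$ is also plurisubharmonic on $X$.

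Let $h$ be a generic linear function on $S$, and put $S_t=h^{-1}(t)$. It has finitely many critical points, among which we count the singular points of $S$. We may assume that none lies in $U$.

*Step 1: continuation along fibers.* Consider the noncritical values $t$ for which $G$ continues holomorphically from a neighborhood of $S_t\cap\partial S$ to a neighborhood of $S_t$, with values in $X\setminus M_1$. They form an open set. Let $T$ be its unbounded component.

Every component of $S_t$, and of $S_t\cap U$, reaches $\partial S$ by the maximum principle. So the continuations are unique and define $G$ on $h^{-1}(T)$. The maximum principle on each fiber also gives $\rho\circ G=\rho$. The set $h^{-1}(T)$ contains interior points, because $|h|$ has a larger maximum on $S$ than on $\{\rho=0\}$.

The map $G$ embeds $h^{-1}(T)$. Indeed, the zero set of its Jacobian is a curve in $\{\rho=0\}$. It is proper over $T$, and has finite fibers because $S$ is Stein. If it were nonempty it would map onto $T$, which is impossible since $T$ is unbounded. The same argument, over $T\times T$, applies to the two-dimensional set $\{(x,y):x\ne y,\ G(x)=G(y)\}$.

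*Step 2: area.* There is a Hermitian form $\omega$ on $X$ with $dd^c\omega=0$. To see this, take any Hermitian form $\omega_0$ and extend $f\mapsto dd^cf\wedge\omega_0$ to an elliptic operator without zeroth order term on the double of $X$. As in [Ga77], its adjoint has a positive solution, and we multiply $\omega_0$ by that solution.

Let $\chi\ge0$ be a smooth function on $S$, equal to 1 on $\{\rho\le\frac12\}$ and to 0 near $\partial S$. For $t\in T$ put
$$a(t)=\int_{S_t}\chi\,G^*\omega .$$
Then $dd^ca=h_*dd^c(\chi G^*\omega)$. The 4-form on the right is a fixed form with compact support in $U$, where $h$ is a submersion. Its push-forward is therefore $dd^cb$ for a smooth function $b$ on $\mathbb C$. Hence $b-a$ is harmonic on $T$.

*Step 3: bubbles occur for only countably many values.* Let $t_0\in\partial T$ be noncritical. Put $\Sigma=S_{t_0}\cap\{\rho\le c\}$, where $c\in(\frac14,\frac12)$ is a regular value of $\rho$ on $S_{t_0}$, and let $A=\Sigma\cap\{\rho\ge c/2\}$. Using a holomorphic retraction, identify a neighborhood of $\Sigma$ in the direction of $h$ with $\Sigma\times\Delta$, where $\Delta$ is a small disc about $t_0$ and $h$ is the second coordinate. Then $A\times\Delta\subset U$.

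Suppose that $t_n\to t_0$ in $T$ with $a(t_n)$ bounded. Gromov compactness needs only this area bound [IvSh00]. So a subsequence of $G(\cdot,t_n)$ converges to a $J$-holomorphic map $u_0:\Sigma\to X$, possibly with trees of spheres attached. Call $t_0$ a *bubbling value* if spheres occur for some such sequence. In that case choose a nonconstant sphere $E$ that meets $u_0$.

All the spheres lie in $\{\rho=0\}$, while every component of $u_0$ enters the collar inside the level $h=t_0$. So $u_0$ has no component in common with any such sphere, or with a curve belonging to another level. Positivity of intersections gives $u_0\cdot E>0$.

For $t\in T$, the curve $G(S_t)$ is disjoint from $G(S_{t_n})$ for large $n$. Its intersection number with the whole limit curve is therefore zero. All the contributions are nonnegative, so $u_0\cdot G(S_t)=0$. Now let $t$ tend to another bubbling value, with chosen sphere $E'$. The same reasoning gives $u_0\cdot E'=0$.

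Thus $E$ and $E'$ are not homologous in $\{\rho=0\}$. So there are only countably many bubbling values.

*Step 4: a limit without bubbles leads to $M_1$.* Suppose that $G(\cdot,t_n)\to u_0$ smoothly on $\Sigma$. Using the norm of $\mathbb C^d\supset\Sigma$, put
$$H_\lambda=\{(z,t):|t-t_n|<\lambda e^{|z|^2}\}.$$
Let $\lambda_n$ be the supremum of those $\lambda\le2|t_0-t_n|$ for which $G$ continues to $H_\lambda$ with values in $X\setminus M_1$. Since $t_0\in\partial T$, the map $G$ does not continue to a neighborhood of $\Sigma\times\{t_0\}$. Hence $0<\lambda_n\le|t_0-t_n|$. Write $H=H_{\lambda_n}$.

For $\zeta\in\Sigma$ and $|s|<\lambda_n$, consider the graph
$$t=t_n+s\,e^{2\langle z,\zeta\rangle-|\zeta|^2},\qquad\text{on which}\quad |t-t_n|=|s|\,e^{|z|^2-|z-\zeta|^2}.$$
It lies in $H$. Let $u_{\zeta,s}:\Sigma\to X$ be the restriction of $G$ to it.

For large $n$, all the $u_{\zeta,s}$ are at $C^1$ distance less than 1 from $u_0$. Otherwise, by continuity in $s$, we would find for infinitely many $n$ one at distance exactly 1. By elliptic regularity a subsequence would converge smoothly. The limit would equal $u_0$ on $A$, and hence everywhere by unique continuation, a contradiction. Fix such an $n$. The family $u_{\zeta,s}$ is then precompact in $C^\infty$.

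For $u$ in the closure of this family, let $D_u$ be the linearized Cauchy–Riemann operator. Elliptic estimates and unique continuation give, uniformly in $u$,
$$\|v\|_{C^{k+1,\alpha}(\Sigma)}\le C_k\big(\|D_uv\|_{C^{k,\alpha}(\Sigma)}+\|v\|_{C^{k+1,\alpha}(A)}\big).$$
Differentiate the equation for $u_{\zeta,s}$ in the parameters. All parameter derivatives are bounded on $A$, so by induction they are bounded on $\Sigma$. Since
$$G(z,t)=u_{z,s}(z)\quad\text{for }s=(t-t_n)e^{-|z|^2},$$
the map $G$ extends smoothly to $\overline H$.

On each graph with $|s|\le\lambda_n$, the Jacobian of $G$ is a holomorphic section of a line bundle, with no zeros on $A$. Its number of zeros is independent of $s$, and is zero for $s=0$. So $dG$ is invertible on $\overline H$.

The domain $H$ is $\{\sigma>0\}$ for $\sigma=|z|^2-\log|t-t_n|+\log\lambda_n$, and it is strictly pseudoconcave along $\{\sigma=0\}$. If $G(\overline H)$ missed $M_1$, Levi's extension theorem in local charts would continue $G$ to a larger $H_\lambda$. This contradicts the choice of $\lambda_n$. So there is a point $q\in\{\sigma=0\}$ with $p=G(q)\in M_1$.

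*Step 5: $M_1$ is locally embeddable at $p$.* Extend $G$ to a diffeomorphism from a neighborhood of $q$ into $\widetilde X$. Let $F=G^{-1}$, regarded as a map to $\mathbb C^2$ through local coordinates at $q$. It is holomorphic on $\Omega=\{\sigma\circ F>0\}$. Let $r$ be a defining function with $X=\{r\ge0\}$ near $p$.

We have $r\circ G\ge0$ on $\overline H$, and $d(r\circ G)\neq0$ at $q$. Hence $r\circ G\ge\kappa\sigma$ on $\overline H$ near $q$, for some $\kappa>0$. On the graph with $|s|=\lambda_n$ that is tangent to $\{\sigma=0\}$ at $q$, we have $\sigma=|z-\zeta|^2$. A small piece of its image is therefore an embedded $J$-holomorphic disc $v_p$, centered at $p$, which lies in $\Omega$ away from its center and on which $r$ has a nondegenerate minimum at $p$.

Take this disc small. The local existence theorem for pseudoholomorphic discs [NiWo63] places it in a smooth family $v_x$, for $x\in\widetilde X$ near $p$, such that $v_x(0)=x$ and $v_x$ is tangent at $x$ to a level set of $r$. For $x$ near $p$, the function $r\circ v_x$ has its minimum at the center, and the boundary of $v_x$ lies in $\Omega$. So the formula
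$$\widetilde F(x)=\frac1{2\pi}\int_0^{2\pi}F\big(v_x(e^{i\theta})\big)\,d\theta$$
defines a smooth map on a full neighborhood of $p$.

If $x$ is interior to $X$, then so is the disc $v_x$. If $x\neq p$ lies on the inward normal at $p$ and is close to $p$, then $v_x$ lies entirely in $\Omega$. Indeed, moving $x$ inward increases $\sigma\circ F$ to first order near the center, and elsewhere on $v_p$ this function is already positive.

By the Hartogs continuity principle, $F$ continues analytically along all the discs $v_x$ with $x$ interior. By the mean value property, $\widetilde F$ agrees near $x$ with this continuation. Thus $\widetilde F$ is holomorphic in the interior of $X$, and it equals $F$ near each point of the inward normal. In particular, $d\widetilde F(p)=dF(p)$ is invertible.

So $\widetilde F|_{M_1}$ is a CR embedding near $p$, contrary to our assumption. The situation of Step 4 therefore never occurs.

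*Step 6: conclusion.* Let $Z$ be the countable set of critical values and bubbling values. By Steps 3–5, $a(t)\to\infty$ as $t$ tends to any point of $\partial T\setminus Z$. Choose a subharmonic function $\ell\not\equiv-\infty$ on $\mathbb C$ that equals $-\infty$ on $Z$. Then $w=\ell+b-a$ is subharmonic on $T$, is bounded above on bounded sets, and tends to $-\infty$ at every point of $\partial T$.

Solve $dd^c\eta\wedge\omega=0$ on $X$, with $\eta=0$ on $M_0$ and $\eta=1$ on $M_1$. Since $M_1\neq\emptyset$, we have $\eta>0$ in the interior.

For every $k>0$, the function $w\circ h+k\,\eta\circ G$ on $h^{-1}(T)$ is a subsolution for the elliptic operator $dd^c(\cdot)\wedge G^*\omega$. It tends to $-\infty$ at $h^{-1}(\partial T)$, and equals $w\circ h$ on $\partial S$. By the maximum principle,
$$w\circ h+k\,\eta\circ G\le\sup_{T\cap h(S)}w .$$
Letting $k\to\infty$ at an interior point where $w\circ h$ is finite gives a contradiction. ∎

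## SECTION 3

Theorem 2 applies to most CR structures.

**Corollary 2** On every closed oriented 3-manifold, the CR structures that admit no complex cobordism to an embeddable CR manifold form a residual set in the $C^\infty$ topology. Those of them that are real analytic are still dense.

**Proof** The nowhere locally embeddable structures are residual, by Jacobowitz and Treves [JaTr82], [JaTr83]. This and Theorem 2 give the first statement.

Let $M$ be such a structure, and take a complex collar on its pseudoconcave side [CaCh06]. Let $M'$ be a real analytic hypersurface inside the collar, as $C^\infty$-close to $M$ as we like. Suppose that $X$ is a complex cobordism from $M'$ to an embeddable manifold, and glue to $X$ the strip between $M$ and $M'$.

Along a boundary, the Taylor series of an integrable structure is determined up to diffeomorphism by the CR structure. So the glued structure is smooth and integrable. It is a complex cobordism from $M$ to an embeddable manifold, contrary to Theorem 2. ∎

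Each of the two theorems shows that the other is sharp. By Corollary 2, the set $B$ in Theorem 1 cannot be taken empty for an embeddable $M_0$ and a generic $M_1$, whatever the cobordism. Conversely, apply Corollary 1 to a nowhere locally embeddable $M_1$. The points of local embeddability supplied by Theorem 2 are then confined to an arbitrarily small ball.

**Remark** We do not claim that the cobordisms of Theorem 1 are Kähler, or that the change inside $B$ is small. It remains open here whether that change can be made $C^\infty$-small when $M_0$ is embeddable. If it can, then on each connected 3-manifold the CR structures complex cobordant to the round sphere form a dense meager set.
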